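# A short self-contained proof of the functional calculus for time-harmonic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nursultanov and Rosén proved that the generator of time-harmonic waves in a non-smooth waveguide has a bounded holomorphic functional calculus, and used it to classify the polynomially bounded waves. Their proof quotes a quadratic estimate that contains the Kato square root theorem. We prove the whole result, including that estimate. The calculus comes from one explicit contour integral. The quadratic estimate comes from a matrix recursion on dyadic cubes, which replaces the usual decomposition into cones and stopping-time argument.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $X=L^2(\Omega;\mathbb C^M)$. Let $B$ be a bounded measurable matrix function with
$$\operatorname{Re}\langle B(x)\xi,\xi\rangle\ge\beta|\xi|^2,\qquad |\arg\langle B(x)\xi,\xi\rangle|\le\omega<\pi/2,$$
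where $\beta>0$. Let $D_1=\sum_j\sigma_j\partial_j$, with constant matrices $\sigma_j$, be self-adjoint in $X$ on a domain containing $C_c^\infty(\Omega)$. Let $D=D_1+D_0$ with $D_0$ bounded. As in [NR], assume that $\mathcal H=\operatorname{ran}D$ is closed and that $D|_{\mathcal H}$ has compact resolvent. Put
$$S=D_1B,\qquad L=DB,\qquad T=L|_{\mathcal H},\qquad \Theta_k=2^{-k}S(1+4^{-k}S^2)^{-1}.$$

In [NR], $\Omega$ is weakly Lipschitz and $D_1$ has "local boundary conditions". That phrase is not defined there. It is used only to quote, from Axelsson, Keith and McIntosh, the integral form of the quadratic estimate
$$\sum_{k\ge0}\big(\|\Theta_ku\|^2+\|\Theta_k^*u\|^2\big)\lesssim\|u\|^2,\qquad u\in X.\tag{QE}$$
To prove this estimate we need a definition. Extend functions by zero, let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and set
$$m(u,t)=\|u\|_{L^2(\{\delta<t\})}+\sup_{|h|\le t}\|u(\cdot+h)-u\|_{L^2(\mathbb R^n)}.$$
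We say that $D_1$ has *local boundary conditions* if:

- **(B1)** $\operatorname{dom}D_1$ is invariant under multiplication by scalar functions in $C^\infty(\mathbb R^n)$.
- **(B2)** For some $s>0$, we have $m(u,t)\lesssim(\lambda t)^s\|u\|$ whenever $t>0$, $\lambda\ge1$, and $u$ lies in the spectral subspace $\{0<|D_1|\le\lambda\}$.

These follow from the hypotheses (H6) and (H8) under which [AKM2] proves its estimate on domains. Indeed, (H6) gives (B1). Hypothesis (H8) reads $\|u\|_{H^\alpha}\lesssim\||D_1|^\alpha u\|$ on $\operatorname{ran}D_1\cap\operatorname{dom}D_1^2$. It gives (B2) by interpolation, since $m(u,t)\lesssim t^s\|u\|_{H^s(\Omega)}$ for $s<1/2$ on weakly Lipschitz domains.

By Lemma 3 below, $\sigma(T)$ is discrete and lies in $\{x+iy:|y|<\tau+|x|\tan\omega\}$ for some $\tau>0$. Choose $a>0$ so that all eigenvalues with $|\operatorname{Re}z|\le a$ are purely imaginary. Let $l+1$ be the largest index of these eigenvalues, with $l=0$ if there are none. Let $\Sigma^0$ be a union of disjoint open discs of radius less than $a$ centred at them. Fix $\mu\in(\omega,\pi/2)$ and put
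$$\Sigma^\pm=\{x+iy:\pm x>a,\ |y|<\tau+|x|\tan\mu\},\qquad \Sigma=\Sigma^-\cup\Sigma^0\cup\Sigma^+.$$
Write $1_\pm,1_0$ for the indicator functions of these three parts.

A *wave* on an interval is a continuous $\mathcal H$-valued weak solution of $\partial_tu_t+Tu_t=0$, tested against $\operatorname{dom}T^*$, such that $\|u_t\|\lesssim e^{\varepsilon|t|}$ for some $\varepsilon<a$.

**Theorem 1** ([NR], Theorems 3.18, 4.1 and 4.2 of the arXiv version). *Suppose that $D_1$ has local boundary conditions, or more generally that* (QE) *holds.*

**(a)** *The Dunford integral extends to a unital algebra homomorphism $f\mapsto f(T)$ on $H^\infty(\Sigma)$, with*
$$\|f(T)\|\le C\|f\|_\infty .$$
*Bounded pointwise convergence of symbols implies strong convergence of operators. In particular, $\mathcal H=\mathcal H_-\oplus\mathcal H_0\oplus\mathcal H_+$, where the summands are the ranges of $\Pi_\pm=1_\pm(T)$ and $\Pi_0=1_0(T)$.*

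**(b)** *The waves on $\mathbb R$ are exactly $u_t=e^{-tT}u_0$ with $u_0\in\mathcal H_0$. For $j\ge0$ they satisfy*
$$\|\partial_t^ju_t\|+\|T^ju_t\|\le C_j(1+|t|^l)\|u_0\|.$$

**(c)** *The waves on $(0,\infty)$ are exactly $u_t=e^{-tT}u_0$ with $u_0\in\mathcal H_0\oplus\mathcal H_+$. They satisfy $u_t\to u_0$ as $t\to0$, and*
$$\|\partial_t^ju_t\|+\|T^ju_t\|\le C_j(t^l+t^{-j})\|u_0\|.$$
*Moreover, $u_t\to0$ as $t\to\infty$ if and only if $u_0\in\mathcal H_+$.*

Sections 2–4 derive this from (QE) alone. They therefore cover every reading of "local boundary conditions" for which the quotation in [NR] is valid. Section 5 removes the quotation:

**Theorem 2.** *Conditions* (B1) *and* (B2) *imply* (QE).

Section 6 checks all hypotheses for the Helmholtz and Maxwell operators of [NR] on every bounded weakly Lipschitz domain.

### Previous proofs and what is new

The only earlier proof of Theorem 1 that I know is that of [NR]. It has two layers, and we simplify both.

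**From (QE) to the calculus.** Following McIntosh [M], the authors transfer (QE) to $T$, prove a reproducing formula, insert it on both sides of $f(T)$, and apply a Schur test to a double integral over scales. We replace these steps by the explicit formula (3), which is bounded by one application of Cauchy–Schwarz.

**The estimate (QE).** This is the deep layer. It comes from [AKM1, AKM2], which build on the solution of the Kato problem [AHLMT]. The simplest proofs I know of such estimates are [AAM] on $\mathbb R^n$ and, for second-order systems on domains, [BHSTW]. See also [BR] for a recent use of the same scheme.

After constructing test functions, that scheme covers a matrix space by narrow cones, runs a stopping time in each cone, applies a John–Nirenberg-type lemma, and invokes Carleson's embedding theorem. Lemma 4 replaces all four steps by a recursion and a telescoping sum. We also need no summation over annuli and no dyadic structure adapted to $\partial\Omega$.

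To my knowledge, formula (3) and the proof of Lemma 4 are new. The principal part approximation and the test functions are adapted from [AKM1, AAM]. Sections 2 and 4 are standard arguments, close to those in [NR]. The proofs of Theorems 1 and 2 use only textbook analysis.

## 2. Resolvents

Let $\Lambda=\{x+iy:|y|\le|x|\tan\omega\}$.

**Lemma 3.** *For $z\notin\Lambda$ we have $\|(z-S)^{-1}\|\lesssim1/\operatorname{dist}(z,\Lambda)$. For some $\tau>0$, the same bound holds for $L$ and $T$ when $|\operatorname{Im}z|\ge\tau+|\operatorname{Re}z|\tan\omega$. The operator $T$ is densely defined and has compact resolvent.*

*Proof.* Since $\langle Su,Bu\rangle$ is real,
$$|\langle(z-S)u,Bu\rangle|\ge\beta\|u\|^2\operatorname{dist}(z,\Lambda).$$
Thus $z-S$ is bounded below. Its adjoint is injective, because $S^*=B^*D_1$ is similar to $D_1B^*$. This proves the first claim, and a Neumann series gives the claim for $L=S+D_0B$.

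The identity $z(z-L)^{-1}u=u+L(z-L)^{-1}u$ shows that these resolvents preserve $\mathcal H$. They therefore restrict to resolvents of $T$. Since $iy(iy-L)^{-1}\to I$ strongly as $y\to\infty$, the domain of $T$ is dense.

Finally, let $u_j\to0$ weakly in the graph norm of $T$. By hypothesis, $g_j=(\lambda-D|_{\mathcal H})^{-1}u_j\to0$ in norm for some fixed $\lambda$. As $D^*-D$ is bounded,
$$\beta\|u_j\|^2\le|\langle Bu_j,u_j\rangle|=|\langle(\bar\lambda-D^*)Bu_j,g_j\rangle|\to0.\qquad\square$$

Let $\Gamma^+$ be the positively oriented boundary of $\{x>a',\ |y|<\tau+x\tan\nu\}$. Here $\omega<\nu<\mu$, and $a'>a$ is such that no eigenvalue has $a\le|x|\le a'$. Let $\Gamma$ consist of $\Gamma^+$, $\Gamma^-=-\Gamma^+$, and circles in $\Sigma^0$ around the imaginary eigenvalues.

Let $\Psi$ be the set of $\psi\in H^\infty(\Sigma)$ that are $O(|z|^{-\alpha})$ for some $\alpha>0$. For $\psi\in\Psi$, the Dunford integral
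$$\psi(T)=\frac1{2\pi i}\int_\Gamma\psi(z)(z-T)^{-1}\,dz$$
converges absolutely. By Cauchy's theorem and the resolvent identity, it is independent of $\Gamma$ and multiplicative. It sends $r(z)=(\zeta-z)^{-1}$ to $(\zeta-T)^{-1}$, where $\zeta$ is a fixed large imaginary number.

## 3. The calculus: proof of Theorem 1(a)

Consider the kernel
$$K(z,\lambda)=\frac{8z\lambda^2}{(z-\lambda)(z+\lambda)^3}
=\frac8z\cdot\frac z{z-\lambda}\cdot\frac z{z+\lambda}\Big(1-\frac z{z+\lambda}\Big)^2 .$$

**The bound.** Let $z\in\Gamma^+$ with $2^k\le|z|<2^{k+1}$ and $k$ large, and put $t=2^{-k}$. The resolvent identity gives $(z\pm L)^{-1}-(z\pm S)^{-1}=O(t^2)$. By the second expression for $K$, it follows that $K(z,L)-K(z,S)=O(t^2)$. By the first,
$$K(z,S)=\Theta_kM_z\Theta_k,\qquad M_z=8zt^{-2}(1+t^2S^2)^2(z-S)^{-1}(z+S)^{-3}.$$
Here $M_z=O(t)$, because each of the four factors $(1\pm itS)(z\pm S)^{-1}$ is $O(t)$. This part of $\Gamma^+$ has length $O(1/t)$. So for $u,v\in\mathcal H$, Cauchy–Schwarz and (QE) give
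$$\int_{\Gamma^+}|\langle K(z,T)u,v\rangle|\,|dz|\lesssim\|u\|\|v\|+\sum_k\|\Theta_ku\|\|\Theta_k^*v\|\lesssim\|u\|\|v\|.$$
Hence, for $f\in H^\infty(\Sigma)$, we have a weakly convergent integral
$$\Phi(f)=\frac1{2\pi i}\int_{\Gamma^+}f(z)K(z,T)\,dz,\qquad\|\Phi(f)\|\lesssim\|f\|_\infty.\tag{1}$$

**The symbol.** Let $\psi\in\Psi$. Compute $\psi(T)$ on a contour $\Gamma'$ with larger $a'$ and smaller $\nu$. For $z\in\Gamma^+$, the resolvent identity and Cauchy's theorem show that applying $K(z,T)$ multiplies the integrand by $K(z,\lambda)$. On $\Gamma^+\times\Gamma'$ we have
$$|K(z,\lambda)|\lesssim|z||\lambda|^2(|z|+|\lambda|)^{-4},$$
and the integral of this in $z$ is bounded uniformly in $\lambda$. By Fubini's theorem,
$$\Phi(f)\psi(T)=\frac1{2\pi i}\int_{\Gamma'}\varphi_f(\lambda)\psi(\lambda)(\lambda-T)^{-1}d\lambda,\qquad
\varphi_f(\lambda)=\frac1{2\pi i}\int_{\Gamma^+}f(z)K(z,\lambda)\,dz.$$

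The residue of $K(\cdot,\lambda)$ at $\lambda$ is $1$. Its residue at $-\lambda$ is $-1$, since $K=O(|z|^{-3})$. Thus $\varphi_f=f$ on the right part of $\Gamma'$, $\varphi_f=0$ on the circles, and $\varphi_1=-1$ on the left part. That is,
$$\Phi(1)\psi(T)=((1_+-1_-)\psi)(T),\qquad
\Phi(f)\psi(T)=(f1_+\psi)(T)\ \text{ if }\psi|_{\Sigma^-}=0.\tag{2}$$
Therefore the operator
$$\boxed{(f1_+)(T):=\tfrac12\,\Phi(f)\big(I+\Phi(1)\big)}\tag{3}$$
satisfies $(f1_+)(T)\psi(T)=(f1_+\psi)(T)$ for every $\psi\in\Psi$.

Replacing $D$ by $-D$ handles $f1_-$, and $f1_0$ already belongs to $\Psi$. Adding the three parts gives an operator $f(T)$ with
$$\|f(T)\|\lesssim\|f\|_\infty,\qquad f(T)\psi(T)=(f\psi)(T)\quad(\psi\in\Psi).$$
Since $r(T)$ has dense range, this identity determines $f(T)$. It also shows that $f\mapsto f(T)$ is a unital homomorphism extending the Dunford integral. If $f_j\to f$ boundedly and pointwise, then $(f_jr)(T)\to(fr)(T)$ by dominated convergence, so $f_j(T)\to f(T)$ strongly. $\square$

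## 4. The waves: proof of Theorem 1(b) and (c)

If $f$ and $zf$ are bounded, writing $f=r\cdot(\zeta-z)f$ shows that $Tf(T)=(zf)(T)$. Define $e^{-tT}$ on $\mathcal H_\pm$ for $\pm t\ge0$, and on $\mathcal H_0$ for all $t$, by restricting the symbol $e^{-tz}$ to the corresponding part of $\Sigma$.

On $\Sigma^\pm$ we have $|z|\lesssim|\operatorname{Re}z|$. By (a), $e^{-tT}$ is therefore strongly continuous on $\mathcal H_\pm$, and smooth for $t\ne0$ with derivative $-Te^{-tT}$. It satisfies
$$\|e^{-tT}\|\lesssim e^{-a|t|},\qquad\|T^je^{-tT}\|\le C_j|t|^{-j}.\tag{4}$$

The space $\mathcal H_0$ is the finite-dimensional sum of the generalized eigenspaces of the imaginary eigenvalues. On each of these, $e^{-tT}u_0$ is a unimodular scalar times a polynomial of degree at most $l$. So it is $O((1+|t|^l)\|u_0\|)$, and it tends to zero only if $u_0=0$. Thus the functions listed in (b) and (c) are waves with all the stated properties.

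Conversely, let $u$ be a wave. Then $g_t=r(T)u_t$ is a $C^1$ solution, because $Tr(T)$ is bounded. For $t_1<t<t_2$, the functions $e^{-(t_2-t)T}(\Pi_0+\Pi_+)g_t$ and $e^{-(t_1-t)T}\Pi_-g_t$ have derivative zero. Since $r(T)$ is injective,
$$(\Pi_0+\Pi_+)u_{t_2}=e^{-(t_2-t_1)T}(\Pi_0+\Pi_+)u_{t_1},\qquad \Pi_-u_{t_1}=e^{-(t_1-t_2)T}\Pi_-u_{t_2}.$$
Letting $t_2\to\infty$ and using (4) gives $\Pi_-u=0$. On $\mathbb R$, letting $t_1\to-\infty$ also gives $\Pi_+u=0$, which proves (b).

On $(0,\infty)$, choose $t_i\to0$ such that $u_{t_i}$ converges weakly to some $u_0\in\mathcal H_0\oplus\mathcal H_+$. Passing to the limit in $u_{t+t_i}=e^{-tT}u_{t_i}$ proves (c). $\square$

## 5. The quadratic estimate: proof of Theorem 2

For $k\ge0$, let $\mathcal D_k$ be the set of dyadic cubes $Q$ of side $2^{-k}$ with $2Q\subset\Omega$. Let $\mathcal D=\bigcup_k\mathcal D_k$. This family contains the children of each of its members. Write $u_Q$ for the mean of $u$ over $Q$.

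### The matrix recursion

**Lemma 4.** *Let $W$ be a Hilbert space of dimension $d<\infty$, and let $G_Q\ge0$, $Q\in\mathcal D$, be operators on $W$. Suppose that for every $Q\in\mathcal D$ and $\xi\in W$ there is $b\in L^2(Q;W)$ with $b_Q=\xi$ and*
$$\int_Q|b|^2+\sum_{P\subseteq Q}|P|\langle G_Pb_P,b_P\rangle\le C_0|Q||\xi|^2.\tag{5}$$
*Then, for all $u\in L^2(\Omega;W)$,*
$$\sum_{Q\in\mathcal D}|Q|\,(\operatorname{tr}G_Q)\,|u_Q|^2\le4dC_0^2\|u\|^2 .$$

*Proof.* By monotone convergence, we may assume that $G_Q=0$ from some generation $k_1$ on. Let $\mathbb E$ denote the average over the children $P$ of $Q$. Put $N_Q=I$ on $\mathcal D_{k_1}$, and define upwards
$$H_Q=(\mathbb E N_P^{-1})^{-1},\qquad N_Q=G_Q+H_Q .$$
Inductively, $N_Q\ge H_Q\ge I$. For any $b$, expanding $\mathbb E|N_P^{1/2}b_P-N_P^{-1/2}H_Qb_Q|^2\ge0$ gives
$$\langle H_Qb_Q,b_Q\rangle\le\mathbb E\langle N_Pb_P,b_P\rangle.$$
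By induction, $|Q|\langle N_Qb_Q,b_Q\rangle$ is at most the left side of (5). Hence $I\le N_Q\le C_0I$.

Dropping the index $Q$, we have
$$H^{-1}-N^{-1}=N^{-1}GN^{-1}+N^{-1}GH^{-1}GN^{-1}\ge N^{-1}GN^{-1}.$$
So the numbers $p_Q=2d-\operatorname{tr}N_Q^{-1}\in[d,2d]$ satisfy
$$p_Q-\mathbb Ep_P=\operatorname{tr}(H_Q^{-1}-N_Q^{-1})\ge C_0^{-2}\operatorname{tr}G_Q.$$
By Cauchy–Schwarz,
$$\mathbb E\frac{|u_P|^2}{p_P}-\frac{|u_Q|^2}{p_Q}\ \ge\ |u_Q|^2\Big(\frac1{\mathbb Ep_P}-\frac1{p_Q}\Big)\ \ge\ \frac{(\operatorname{tr}G_Q)|u_Q|^2}{4d^2C_0^2}.$$
Multiply by $|Q|$ and sum over the generations before $k_1$. The left side telescopes to at most $\sum_{P\in\mathcal D_{k_1}}|P||u_P|^2/p_P\le\|u\|^2/d$. $\square$

The recursion is the series–parallel law for a network on a tree. Summing the defects of monotone matrices over scales is an idea from quantitative homogenization [AKMo]. The function $|u|^2/p$ comes from the Bellman function proof of Carleson's embedding theorem [NT].

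### Step 1: reduction

The operator $\Theta_k^*$ is conjugate, by $B^*$, to the operator $\Theta_k$ built from $B^*$. So it suffices to bound $\sum\|\Theta_ku\|^2$.

Let $Y=\overline{\operatorname{ran}D_1}$. Given $u\in X$, the Lax–Milgram lemma gives $u'\in Y$ with $B(u-u')\perp Y$ and $\|u'\|\lesssim\|u\|$. Then $S(u-u')=0$, so we may assume $u\in Y$. Elements of $Y$ take values in $W=\sum_j\operatorname{ran}\sigma_j$.

Below, $t=2^{-k}$ and $R_t=(1+itS)^{-1}$, so that $\Theta_k=(R_{-t}-R_t)/2i$. Lemma 3 and $D_1=SB^{-1}$ give
$$\|\Theta_k\|\lesssim1,\qquad\|\Theta_kv\|\lesssim t\|Sv\|,\qquad\|\Theta_kD_1v\|\lesssim t^{-1}\|v\|.\tag{6}$$
Define a matrix function $\gamma_k$ by $\gamma_k(x)e=(\Theta_ke)(x)$ for constant vectors $e$, and put
$$A_ku=\sum_{Q\in\mathcal D_k}u_Q1_Q,\qquad E_k=\Theta_k-\gamma_kA_k.$$
We first show that the errors $E_k$ are square summable on $Y$. Lemma 4 will then bound $\gamma_kA_k$.

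### Step 2: slowly varying functions

For smooth scalar $\eta$, condition (B1) gives $\eta R_t-R_t\eta=itR_t\big(\sum_j(\partial_j\eta)\sigma_j\big)BR_t$. Hence
$$\|\eta R_{\pm t}e-R_{\pm t}(\eta e)\|\lesssim t\,\big\||\nabla\eta|R_{\pm t}e\big\|.\tag{7}$$
Take the usual exponential weight $\eta=\exp(-c\sqrt{1+|x-x_0|^2/t^2})$, for which $t|\nabla\eta|\le c\eta$. For small fixed $c$ the right side of (7) is absorbed, and $\|\eta R_{\pm t}e\|\lesssim\|\eta e\|$. Thus
$$\int_Q|R_{\pm t}e|^2\lesssim|Q||e|^2\quad\text{for every cube $Q$ of side $t$.}\tag{8}$$
In particular, $\|\gamma_kA_ku\|\lesssim\|A_ku\|$. We claim that
$$\|E_ku\|\lesssim m(u,3\sqrt n\,t).\tag{9}$$

Let $v$ be a mollification of $u$ at radius $t$. For each dyadic cube $Q\subset\mathbb R^n$ of side $t$, let $a_Q$ be the value of $A_ku$ on $Q$. Then
$$\sup_Q\big(|v-a_Q|+t|\nabla v|\big)^2\lesssim|Q|^{-1}\int_{3Q}|u-a_Q|^2.$$
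Write
$$E_ku=\Theta_k(u-v)+(\Theta_kv-\gamma_kv)+\gamma_k(v-A_ku).$$
Apply (6) to the first term and (8) to the third. For the second, apply (7) with $\eta$ equal to each component of $v$, and then (8). This gives
$$\|E_ku\|^2\lesssim\sum_Q\int_{3Q}|u-a_Q|^2.$$
By Jensen's inequality, the cubes in $\mathcal D_k$ contribute at most $t^{-n}\int_{|h|\le2\sqrt nt}\|u(\cdot+h)-u\|^2dh$. For the other cubes, $a_Q=0$ and $3Q\cap\Omega\subset\{\delta<3\sqrt nt\}$. This proves (9).

### Step 3: oscillating functions

Let $0<\varepsilon\le1$ and $Q\in\mathcal D_k$. Choose a cutoff $\eta\in C_c^\infty(Q)$ with $|\nabla\eta|\lesssim(\varepsilon t)^{-1}$ that equals $1$ on all of $Q$ except a set of measure $O(\varepsilon|Q|)$. For $v\in\operatorname{dom}D_1$,
$$\int_QD_1v=\int_Q(1-\eta)D_1v-\sum_j\int_Q(\partial_j\eta)\sigma_jv.$$
Cauchy–Schwarz and summation over $Q$ give
$$\|A_kD_1v\|\lesssim\varepsilon^{1/2}\big(\|D_1v\|+(\varepsilon t)^{-1}\|v\|\big).\tag{10}$$

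Split $u\in Y$ orthogonally as $\sum_{j\ge0}u_j$. Here $u_0$ lies in the spectral subspace $\{0<|D_1|\le1\}$, and $u_j$ in $\{2^{j-1}<|D_1|\le2^j\}$ for $j\ge1$.

For $j\le k$, (9) and (B2) give $\|E_ku_j\|\lesssim2^{-s(k-j)}\|u_j\|$. For $j>k$, write $u_j=D_1v$ with $\|v\|\le2^{1-j}\|u_j\|$. Then (6) and (10) with $\varepsilon=2^{k-j}$ give $\|E_ku_j\|\lesssim2^{-(j-k)/2}\|u_j\|$. By Young's inequality for sequences,
$$\sum_k\|E_ku\|^2\lesssim\|u\|^2,\qquad u\in Y.\tag{11}$$

### Step 4: test functions

For $Q\in\mathcal D_k$, define $G_Q$ on $W$ by $\langle G_Q\xi,\xi\rangle=|Q|^{-1}\int_Q|\gamma_k\xi|^2$. For $u\in Y$,
$$\|\gamma_kA_ku\|^2=\sum_{Q\in\mathcal D_k}|Q|\langle G_Qu_Q,u_Q\rangle.$$
By (11) and Lemma 4, it only remains to verify (5).

Let $Q\in\mathcal D_k$ have centre $x^Q$. Write $\xi\in W$ as $\sum_j\sigma_j\xi_j$, with the $\xi_j$ given by fixed linear maps of $\xi$. Take a cutoff $\chi\in C_c^\infty(2Q)$ with $\chi=1$ on $Q$ and $|\nabla\chi|\lesssim1/t$. Put
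$$w=D_1\Big(\chi\sum_j(x_j-x_j^Q)\xi_j\Big),\qquad b=R_{\varepsilon t}w.$$
Then $w=\xi$ on $Q$, and uniformly in $\varepsilon$,
$$\|b\|+\varepsilon t\|Sb\|\lesssim\|w\|\lesssim|Q|^{1/2}|\xi|.$$
Since $w-b=D_1(i\varepsilon tBb)$, we have $b\in Y$, and (10) gives $|\xi-b_Q|\lesssim\varepsilon^{1/2}|\xi|$.

Fix $\varepsilon$, independently of $Q$, so that $|\xi-b_Q|\le|\xi|/2$. The linear map $\xi\mapsto b_Q$ is then a bijection of $W$, and $|\xi|\le2|b_Q|$. By (11) and (6),
$$\|b\|^2+\sum_{j\ge k}\|\gamma_jA_jb\|^2\lesssim\|b\|^2+\sum_{j\ge k}4^{-j}\|Sb\|^2\lesssim|Q||b_Q|^2.$$
As $b_Q$ ranges over all of $W$, this proves (5). Theorems 1 and 2 are proved. $\square$

## 6. The Helmholtz and Maxwell operators

Let $\Omega$ be bounded and weakly Lipschitz, that is, locally a bi-Lipschitz image of a half-space. For $V=H^1(\Omega)$ or $H_0^1(\Omega)$, put $\operatorname{div}_V=-(\nabla|_V)^*$ and
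$$\mathsf D_V(f,F)=(\operatorname{div}_VF,\,-\nabla f).$$
This operator is self-adjoint and satisfies (B1). For a complex frequency $\kappa\ne0$, the operators of [NR] are:

- **Helmholtz:** $D_1=\mathsf D_{H_0^1}\oplus0$ and $D_0u=\kappa(u_3,0,-u_1)$.
- **Maxwell** ($n=2$): $D_1=\mathsf D_{H^1}\oplus\mathsf D_{H_0^1}$ and $D_0u=i\kappa(0,Ju_4,0,-Ju_2)$, where $J$ is rotation by $\pi/2$.

**Proposition 5.** *Both operators satisfy all hypotheses of Theorem 1.*

*Proof of* (B2). It suffices to treat $\mathsf D_V$. By Poincaré's inequality, $\nabla V$ is closed. So a unit vector in the spectral subspace has the form $u=(f,\nabla g)$, with $f,g\in V$ and $\|\nabla f\|,\|\operatorname{div}_V\nabla g\|\le\lambda$. We may assume that $\lambda t$ is small, since $m(u,t)\le3$.

Take a cutoff $\eta\in C_c^\infty(\Omega)$ with $\eta=1$ on $\{\delta\ge t\}$ and $|\nabla\eta|\lesssim1/t$. By Plancherel's theorem, the divergence and curl of $\eta\nabla g$ control its gradient. Hence $t\|\nabla(\eta u)\|\lesssim\lambda t+\|u\|_{L^2(\{\delta<t\})}$, and therefore
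$$m(u,t)\lesssim\lambda t+\|u\|_{L^2(\{\delta<t\})}.$$

To bound the last term, use finitely many bi-Lipschitz boundary charts $\rho:(-1,1)^{n-1}\times(0,1)\to\Omega$, with coordinates $(x',y)$. Choose them so that the images of $(-\frac12,\frac12)^{n-1}\times(0,Ct)$ cover $\{\delta<t\}$ for small $t$. The one-dimensional inequality $\sup|\phi|^2\le\int_0^1(|\phi|^2+2|\phi||\phi'|)$ gives $\int_{y<t}|f\circ\rho|^2\lesssim\lambda t$.

For $h=g\circ\rho$ we use Widman's hole-filling argument. Fix $0\le\chi(x')\in C_c^\infty((-1,1)^{n-1})$, equal to $1$ on the smaller cube, and put $\mathcal E(t)=\int_{y<t}\chi|\nabla h|^2$. For $t<1/4$, let $h^*(x',y)=h(x',2t-y)$ and
$$\phi=\begin{cases}(h-h^*)1_{y<t},&V=H^1,\\ h1_{y<t}+h^*1_{t<y<2t},&V=H_0^1.\end{cases}$$
Then $(\chi\phi)\circ\rho^{-1}\in V$ and $\|\phi\|\lesssim t\|\partial_y\phi\|\lesssim t$. Testing $\operatorname{div}_V\nabla g$ against this function gives
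$$\Big|\int\chi\,\mathsf a\nabla h\cdot\nabla\bar\phi\Big|\lesssim\lambda t,$$
where $\mathsf a$ is the bounded, uniformly positive matrix from the change of variables.

The part of $\phi$ involving $h$ contributes at least $c\,\mathcal E(t)$. The part involving $h^*$ contributes at most $C\mathcal E(t)^{1/2}(\mathcal E(2t)-\mathcal E(t))^{1/2}$ in modulus. Thus $\mathcal E(t)\le C(\mathcal E(2t)-\mathcal E(t)+\lambda t)$, and so
$$\mathcal E(t)\le4^{-s}\mathcal E(2t)+\lambda t$$
for some $s\in(0,\frac12)$. Iterating $p$ times, where $\frac14\le2^p\lambda t<\frac12$, gives $\mathcal E(t)\lesssim4^{-sp}\lesssim(\lambda t)^{2s}$. This proves (B2).

*Closed range and compactness.* For Helmholtz,
$$\mathcal H=\{(f,\nabla g,\kappa g):f\in L^2,\ g\in H_0^1\},$$
which is closed. A graph norm bound controls $f$ and $g$ in $H_0^1$, and $\Delta g$ in $L^2$. Compactness follows from Rellich's theorem and $\|\nabla g\|^2=-\langle\Delta g,g\rangle$.

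For Maxwell, $J\nabla H^1\perp\nabla H_0^1$. So the gradient terms in $Du$ can be absorbed into $u_2$ and $u_4$ without changing their divergences. This gives
$$\mathcal H=\{(\operatorname{div}F,\ i\kappa JG,\ \operatorname{div}G,\ -i\kappa JF):F\in\operatorname{dom}\operatorname{div}_{H^1},\ G\in\operatorname{dom}\operatorname{div}_{H_0^1}\},$$
which is closed because both divergence operators are closed. A graph norm bound controls the scalar components in $H^1$. It also controls $F$ and $JG$ in the space $\{F\in\operatorname{dom}\operatorname{div}_{H^1}:\operatorname{curl}F\in L^2\}$. On bounded weakly Lipschitz domains this space embeds compactly in $L^2$, by Picard's theorem [P], which [NR] also uses here. $\square$

## References

- **[AAM]** P. Auscher, A. Axelsson, A. McIntosh, *On a quadratic estimate related to the Kato conjecture and boundary value problems*, arXiv:0810.3071.
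- **[AHLMT]** P. Auscher, S. Hofmann, M. Lacey, A. McIntosh, Ph. Tchamitchian, *The solution of the Kato square root problem for second order elliptic operators on $\mathbb R^n$*, Ann. of Math. 156 (2002).
- **[AKM1]** A. Axelsson, S. Keith, A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006).
- **[AKM2]** A. Axelsson, S. Keith, A. McIntosh, *The Kato square root problem for mixed boundary value problems*, J. London Math. Soc. 74 (2006).
- **[AKMo]** S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.
- **[BHSTW]** S. Bechtel, C. Hutcheson, T. Schmatzler, T. Tasci, M. Wittig, *A second order approach to the Kato square root problem on open sets*, arXiv:2406.12812.
- **[BR]** S. Bechtel, A. Rosén, *The Kato square root estimate with Robin boundary conditions*, arXiv:2601.04678.
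- **[M]** A. McIntosh, *Operators which have an $H_\infty$ functional calculus*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986).
- **[NR]** M. Nursultanov, A. Rosén, *Evolution of time-harmonic electromagnetic and acoustic waves along waveguides*, Integral Equations Operator Theory 90 (2018), article 53; arXiv:1706.08122.
- **[NT]** F. Nazarov, S. Treil, *The hunt for a Bellman function*, St. Petersburg Math. J. 8 (1997).
- **[P]** R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984).
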